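# A short proof of the boundary slope diameter bound for Montesinos knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ichihara and Mizushima proved that every Montesinos knot satisfies $\operatorname{Diam}(K)\ge 2\operatorname{cr}(K)-6$. We give a direct proof that uses neither the classification theorem nor the incompressibility theorems of Hatcher and Oertel. It also shows that the inequality is strict.

## 1. Introduction

For a knot $K\subset S^3$, let $\operatorname{cr}(K)$ be its crossing number. Let $\operatorname{Diam}(K)$ be the difference between the largest and smallest finite boundary slopes of essential (incompressible and boundary-incompressible) surfaces in its exterior. For Montesinos knots, Ichihara and Mizushima proved
$$2\operatorname{cr}(K)-6\le \operatorname{Diam}(K)\le 2\operatorname{cr}(K).$$
The lower bound is [IM1, Theorem 1.1], and the upper bound is in [IM2]. We reprove the lower bound in the strict form suggested in [IM1, Remark 3.2]. The separate Euler characteristic estimate of [IM1] is not treated here.

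**Theorem 1.** *Every Montesinos knot satisfies $\operatorname{Diam}(K)>2\operatorname{cr}(K)-6$.*

Our slopes are realized by orientable essential surfaces, so it does not matter whether non-orientable surfaces are admitted.

The only earlier proof I know is that of [IM1]. It rests on the incompressibility analysis of Hatcher and Oertel [HO, Corollary 2.4 and Propositions 2.5–2.9], on two lemmas comparing the twists of edgepath systems, and on a division into eleven cases.

**What is new.** We replace the incompressibility analysis by one elementary argument. If the saddles of a surface are placed in pairs, its complement splits along product discs into balls, solid tori and a central part. The central part is described by a map of labelled graphs. When the last saddles all have the same sign, this map is an immersion. Two exceptional patterns need a few folds first. The numerical estimate then reduces to the fact that a concave function lies above its chord. We do not need to know extremal slopes or minimal diagrams.

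**Credit.** The surfaces and their slope formula come from [HO] and are recalled below. Up to small changes we select the same ones as [IM1], and the integral in §3 is their twist integral in different coordinates. Pairing the saddles is suggested by the branched surfaces of Hatcher and Thurston [HT]. Product disc decompositions are due to Gabai [G], and folding to Stallings [S]. Ozawa and Rubinstein [OR] reduced spanning surfaces of Montesinos knots to pretzel surfaces, and Girão and Purcell [GP] applied folds to state surfaces.

For two-bridge knots, $\operatorname{Diam}(K)=2\operatorname{cr}(K)$ by [MMR]. We therefore assume that $K$ has $N\ge3$ non-integral tangles.

## 2. The surfaces

Let $K=M(T_1,\dots,T_n)$, with $n\ge3$ and $T_i=p_i/q_i$ in lowest terms, $q_i\ge1$. Discs $H_1,\dots,H_n=H_0$ with a common boundary, the *axis*, divide $S^3$ into balls $B_i$ with $\partial B_i=H_{i-1}\cup H_i$. Each $H_i$ is punctured twice by $K$, and $B_i$ contains the tangle $T_i$.

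The oriented sphere $\partial B_i$, and each concentric *level* in a collar of it, is the plane modulo half-turns about the integer points. These points give the punctures, and the vertical lines $x\in\frac12+\mathbb Z$ give the axis. A primitive vector $u$ determines a pair of disjoint straight arcs joining the punctures, the *$u$-arcs*. The strings of $T_i$ are parallel to the $(q_i,p_i)$-arcs.

### Paths and systems

A *path* for $T_i$ is a polygonal path through primitive vectors $u_0=(q_i,p_i),u_1,\dots$ with non-increasing, non-negative first coordinates, such that
$$|\det(u_j,u_{j+1})|=1,\qquad |\det(u_{j-1},u_{j+1})|\ge2. \tag{1}$$
It may stop at a rational point of its last edge. A whole edge has length 1, and a partial edge has proportional length. An edge $u\to v$ is *positive* if $v$ has smaller slope than $u$, and *negative* otherwise, except that edges to $(0,1)$ have no sign. If $q_i\ge2$, we also allow a *stationary* path, which is a single rational point $(x,T_ix)$ with $x\ge q_i$.

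A *system* consists of one path for each tangle, such that either

- the endpoints are $(x_0,y_i)$, with a common $x_0\ge1$ and $\sum y_i=0$, or
- all endpoints are $(0,1)$.

Let $w$ be the total length of its positive edges minus the total length of its negative edges.

### The surface of a system

Fix a sufficiently divisible even integer $m$. In $B_i$, start with $m$ parallel discs at each string, meeting the innermost level in $m$ pairs of $u_0$-arcs. Then move outwards, following the path.

For an edge $u\to v$, the $u$-arcs and $v$-arcs divide the sphere into two squares. At each of $m/2$ successive levels, **put one saddle in each of the two squares**. Each such level trades two pairs of $u$-arcs for two pairs of $v$-arcs. For a partial edge, use the corresponding fraction of these levels. For a stationary path, use no saddles, and add $m(x_0-q_i)/q_i$ parallel discs separating the strings.

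If $x_0\ge1$, each $H_i$ now contains $m$ *radial arcs* from each puncture to the axis, and $m(x_0-1)$ parallel *chords* separating the punctures. The pattern in $H_i$ is that in $H_{i-1}$, rotated past $my_i$ of the $2mx_0$ points on the axis. Since $\sum y_i=0$, the pieces fit together. If the endpoints are $(0,1)$, each $H_i$ contains $m$ arcs joining its punctures, and again the pieces fit.

We obtain a surface $S$ in the knot exterior. With the appropriate orientation convention,
$$\operatorname{slope}(S)=s_0+2w, \tag{2}$$
where $s_0$ depends only on $(T_1,\dots,T_n)$.

To see this, use the longitude traced by the vertical directions at the punctures, closed up along the strings away from the initial discs. At a saddle level, two arc ends travel round each puncture from direction $u$ to direction $v$, in opposite senses. Exactly one crosses the vertical, with the sign of the edge. (If $v=(0,1)$, they stop on either side of it.) So $\partial S$ has intersection number $4\cdot\frac m2\cdot w$ with this longitude, and $m$ with a meridian. This gives (2).

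Call a system *essential* if the frontier of a regular neighbourhood of $S$ is essential. This frontier is orientable and has the same slope as $S$. We prove the following in §4.

**Proposition 2.** *A system is essential in each of these cases.*

**(A)** *The last edges are $(1,k_i)\to(0,1)$, with $|\sum k_i|\ge2$.*

**(B)** *We have $x_0\ge1$, not all paths are stationary, and the last edges of the non-stationary paths all have the same sign.*

**(C)** *The last edges are whole edges $(a_i,\pm1)\to(1,0)$, and the cyclic sequence of the numbers $\pm a_i$ is one of the following, with $N\ge3$:*

- **(C1)** *$(a_1,\dots,a_N,-1)$, where all $a_i\ge2$ and $a_1,a_N\ge4$;*
- **(C2)** *$(-2,a_2,\dots,a_N)$, where one of $a_2,\dots,a_N$ is $3$ and the others are at least $6$.*

## 3. Proof of Theorem 1

Write $K=M(t_1,\dots,t_N,e)$, with $0<t_i<1$ and $e\in\mathbb Z$. Flypes move integer parts freely among the tangles. The mirror image has corresponding data $1-t_i$ and $\bar e=-e-N$.

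### Lower paths

The *lower path* of $p/q$ starts at $(q,p)$ and passes repeatedly to the smaller Farey parent, until it reaches $(1,\lfloor p/q\rfloor)$. All its edges are positive. Adding an integer to $p/q$ just shears the path.

Consecutive vertices satisfy $u_{j-1}+u_{j+1}=ku_j$, where $k=|\det(u_{j-1},u_{j+1})|$. The first coordinates decrease, so $k\ge2$. Thus (1) holds and the path is concave, with a bend at $u_j$ exactly when $k\ge3$.

The lower path of $t_i$ ends with an edge $(a_i,1)\to(1,0)$, where $a_i\ge2$. It can be continued to $(0,1)$, $(1,-1)$ or $(1,1)$. The second determinant in (1) is then $a_i$, $a_i+1$ or $a_i-1$, respectively.

Let $\ell$ be the total length of the lower paths of the $t_i$, and $\bar\ell$ that of the $1-t_i$. For $0<t<1$, the lengths for $t$ and $1-t$ add up to the sum of the partial quotients of $t$. Indeed, both quantities equal 2 at $t=1/2$, and both increase by 1 at each step down the Stern–Brocot tree. Hence the tangles $t$ and $t-1$ both have diagrams with this many crossings. Absorbing as many negative half-twists as possible, at most one per tangle, gives
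$$\operatorname{cr}(K)\le \ell+\max(e,0)+\bar\ell+\max(\bar e,0). \tag{3}$$

### Extending the lower paths

If $e\le-2$, extend every lower path to $(0,1)$. By (A), this system is essential, with $w=\ell$. This works in any presentation of $K$ obtained by flypes, with or without an integer tangle.

If $e\ge0$, or if $e=-1$ and all $a_i\ge3$, use the presentation $M(t_1+e,t_2,\dots,t_N)$. Extend every lower path vertically by $-e/N$. By (B), this system is essential, with $w=\ell+e$.

Apply the same constructions to the mirror image and reflect. If $\bar e\ne-1$, we get an essential system for $K$ with $w=-\bar\ell-\max(\bar e,0)$. So if neither $e$ nor $\bar e$ is $-1$, then (2) and (3) give $\operatorname{Diam}(K)\ge2\operatorname{cr}(K)$.

By symmetry, we may now assume $e=-1$. Then $\bar e=1-N\le-2$. Hence $\operatorname{cr}(K)\le\ell+\bar\ell$, and each presentation has an essential system with $w=-\bar\ell$. It remains to find an essential system with
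$$w>\ell-3.$$
We have just done so when all $a_i\ge3$. After cyclic renumbering, assume $a_1=2$.

### The remaining knots

If $a_2,a_3\ge4$, place the integer tangle $-1$ between $t_2$ and $t_3$. Give it the path $(1,-1)\to(1,0)$, and give every $t_i$ its lower path. By (C1), this system is essential, with $w=\ell-1$.

So assume $\min(a_2,a_3)\le3$, and use the presentation $M(t_1-1,t_2,\dots,t_N)$. Let $f_i$ be the concave function on $[1,\infty)$ whose graph is the lower path of $t_i$, continued to the right along the ray $y=t_ix$. Put
$$F(x)=\sum_i f_i(x)-x.$$
Then $F$ is concave and $F(1)=-1$. Also,
$$f_i(3)=\frac2{a_i-1}\ \text{ if }a_i\ge3,\qquad f_i(3)\ge\frac32\ \text{ if }a_i=2. \tag{4}$$
In particular, $\sum_{i\ge2}f_i(3)>1$. If $f_1$ has no bend at $x=2$, then $f_1(3)=2$, and so $F(3)>0$. Thus
$$F(3)\le0\quad\Longrightarrow\quad f_1\text{ bends at }x=2. \tag{5}$$

**Suppose $F(3)\ge0$.** Let $x_0\in(1,3]$ be the first zero of $F$. Stop each lower path at $x=x_0$, using a stationary path if $q_i\le x_0$. Since $F(x_0)=0$, this is a system. If all its paths were stationary, we would have $\sum t_i=1$ with $t_1\ge1/2$ and all $t_i\ge1/3$, which is impossible. So the system is essential by (B).

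The form $x\,dy-y\,dx$ measures length along the edges and vanishes along the rays. Therefore
$$\ell-w=\int_1^{x_0}(xF'-F)\,dx=1-2\int_1^{x_0}F\,dx\le x_0\le3,$$
because $F$ lies above its chord from $(1,-1)$ to $(x_0,0)$. Equality throughout would force $F(3)=0$ with $F$ affine on $[1,3]$, contradicting (5). Hence $w>\ell-3$.

**Suppose $F(3)<0$.** Then $\sum_{i\ge2}f_i(3)<3/2$. By (4), one of $a_2,\dots,a_N$ is 3 and the others are at least 6.

Take the lower paths, but replace the last edge $(2,1)\to(1,0)$ for $t_1$ by $(2,1)\to(1,1)$. If there is a preceding vertex, it is $u=k(2,1)-(1,0)$, with $k\ge3$ by (5). So $|\det(u,(1,1))|=k-1\ge2$, as (1) requires. After shearing from $t_1$ to $t_1-1$, the new edge is $(2,-1)\to(1,0)$. The system is essential by (C2), and $w=\ell-2$. ∎

## 4. Proof of Proposition 2

### 4.1. Cutting down to the centre

Let $W$ be the knot exterior cut along $S$, and let $Y\subset\partial W$ consist of the sides of $S$. The rest of $\partial W$ is a union of annuli. Call their spanning arcs *gaps*. Call $(W,Y)$ *good* if every component of $Y$ is $\pi_1$-injective in $W$, and no gap is homotopic rel endpoints into $Y$.

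The surface $Y$ is the frontier of a neighbourhood of $S$. That neighbourhood is an $I$-bundle, which is always good. So the system is essential if $(W,Y)$ is good.

In a regular level of a non-stationary ball, the complement of $S$ consists of *strips* between parallel arcs, and of *large regions*, namely two squares or one annulus. In each such ball, choose a level before the first saddles, one between any two consecutive saddle levels, and one after the last saddles. Cut $W$ along all strips in these levels. The pieces are pairs of the same kind, in which arcs across the strips are also gaps.

**Lemma 3.** *If all pieces are good, so is $(W,Y)$.*

*Proof.* Map a disc into $W$ with boundary in $Y$, except possibly for one gap disjoint from the cutting strips. Make the map transverse to these strips. Since they are discs, we can remove all circles from their preimage.

If arcs remain, take an outermost subdisc not containing the gap. It maps into a good piece. Its arc therefore has both ends on the same side of the strip, and the rest of its boundary is homotopic in $Y$ into that side. We can thus remove the arc, changing the boundary of the disc only by a homotopy in $Y$. Eventually the whole disc lies in one good piece. ∎

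At a saddle level, all large regions turn into strips, and the new large regions are formed from strips. This is why we paired the saddles. A large region between two saddle levels therefore gives a piece that retracts onto that region. In this piece, $Y$ retracts onto the sides of the region together with one arc, a *core*, for each adjacent saddle. For a saddle on an edge $u\to v$, the core runs down the middle of its square. It is parallel to $v$ on the inner side of the saddle, and parallel to $u$ on the outer side.

There are three kinds of pieces.

1. **Balls.** These come from strips, from squares, and from the spaces between the initial discs. In each, $Y$ consists of two discs, and every gap joins one to the other. They are good.

2. **Solid tori.** One comes from the annulus at each interior vertex $u_j$ of a path. In the universal cover of the annulus, number the lifted sides along each boundary line consecutively by $\mathbb Z$. We can arrange that one family of cores joins bottom side $r$ to top side $r$, and the other joins bottom side $r$ to top side $r+k$. Here $|k|=|\det(u_{j-1},u_{j+1})|\ge2$. The lifted components of $Y$ are contractible and indexed by residues mod $k$. Gaps join consecutive sides, hence different components. These pieces are good.

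3. **The centre.** This is the union of the pieces meeting the discs $H_i$.

It remains to show that the centre is good.

**Proof of (A).** The centre consists of product balls and a solid torus around the axis. In the universal cover of this solid torus, the lifted sides in each $H_i$ are indexed by $\mathbb Z$. The cores in $B_i$ join side $r$ in $H_{i-1}$ to side $r+k_i$ in $H_i$. The argument in item 2 applies, with $k=\sum k_i$. ∎

### 4.2. The centre as a labelled graph

From now on, $x_0\ge1$ and some path is not stationary. The surface cuts the axis into *segments*. At each puncture of $H_i$ there are $m$ *corners* between consecutive radial arcs. Exactly one, the *vertical corner*, contains the vertical direction. Each other corner lies in a sector touching one segment. Every remaining region of $H_i\setminus S$ touches two segments.

The centre is homotopy equivalent to a complex $\Gamma$ with

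- a vertex for each segment;
- an edge labelled $h_i$ for each region of $H_i\setminus S$ touching two segments;
- for each stationary ball $B_i$, a 2-cell for each annular region of $\partial B_i\setminus S$. Its boundary is an embedded cycle of $2q_i$ edges, labelled alternately $h_{i-1},h_i$.

The part of $Y$ in the centre is homotopy equivalent to a complex $\Delta$ with

- a vertex for each end of each segment, onto which we contract the adjoining sides of radial arcs;
- an edge labelled $h_i$ for each side of each chord in $H_i$;
- a 2-cell for each side of each separating disc;
- the two outer cores of the last saddles in each non-stationary ball, subdivided by the axis into labelled edges.

Inclusion becomes a label-preserving map $\Delta\to\Gamma$. The gaps are represented by the corners. Each corner joins two distinct vertices of $\Delta$. A vertical corner of $H_i$ maps to an edge labelled $h_i$, and any other corner maps to a vertex.

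We position the cores as follows. Let the last edge in $B_i$ be $u\to v$, with first coordinates $q'\ge q\ge1$. Up to translation, a square lifts to the parallelogram with vertices $0,v,u+v,u$. The core joins $[0,v]$ to $[u,u+v]$. Slide its ends along these sides to $x=q-\frac12$ and $x=q'+\frac12$, and straighten it.

The core now starts on the radial arc at $v$ and first crosses the disc, $H_{i-1}$ or $H_i$, containing that arc. The corner at $v$ is vertical. The parallelogram lies above $[0,v]$ exactly when the edge is positive. The other end is symmetric. This shows:

> **(∗)** Each core has $q'-q+1$ edges, labelled alternately $h_{i-1},h_i$. An end edge labelled $h_j$ is attached to a side of a vertical corner of $H_j$. In the orientation of $\partial B_i$, this is the counterclockwise side if $u\to v$ is positive, and the clockwise side if it is negative. The four ends of the two cores belong to four different punctures.

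**Lemma 4.** *The centre is good if the following hold.*

1. *No vertex of $\Delta$ has two edges with the same label.*
2. *No edge labelled $h_i$ joins the two sides of a vertical corner of $H_i$.*
3. *For each stationary $B_i$, every path of $2q_i-1$ edges in $\Delta$ labelled alternately $h_{i-1},h_i$ lies on the boundary of a 2-cell from $B_i$.*

Without stationary paths, this is just the fact that an immersion of graphs sends reduced paths to reduced paths.

*Proof.* Let $\gamma$ be an edge path in $\Delta$ that is either closed or closed up by a corner. Suppose that the resulting loop is null-homotopic in $\Gamma$. Choose $\gamma$ within its homotopy class rel endpoints, together with a van Kampen diagram $D$ for this loop, to minimize first the number of 2-cells and then the number of edges.

Every vertex link in $\Gamma$ is a subgraph of the cycle $h_1,\dots,h_n$, with edges coming only from stationary balls. Some ball is not stationary, so the links are forests. As $D$ is reduced, it has no interior vertex. It is therefore a tree-like union of edges and polygons.

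Suppose that $D$ is not a point or a single edge. Then it is a single polygon, or it has at least two extremal edges or polygons, of which the corner can interrupt at most one. So $\gamma$ contains a subpath that either backtracks in $\Gamma$ or follows all but one edge of a polygon of $D$. In the first case, it backtracks in $\Delta$ by condition 1. In the second case, condition 3 lets us push it across a 2-cell of $\Delta$, removing the polygon. Both contradict minimality.

If $D$ is a single edge, then $\gamma$ backtracks or violates condition 2. So $D$ is a point and $\gamma$ is constant. In particular, $\gamma$ does not join the two sides of a corner. ∎

### 4.3. Proof of (B)

We check the three conditions of Lemma 4.

*Condition 1.* This is clear at interior vertices of cores. Any other vertex lies on a side of exactly one arc of $S\cap H_i$. If that arc is a chord, it supplies the only $h_i$-edge at the vertex. If it is radial, an $h_i$-edge there must end a core from $B_i$ or $B_{i+1}$. These balls induce opposite orientations on $H_i$. Since the signs agree, (∗) shows that their cores attach to opposite sides of the vertical corner.

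*Condition 2.* Such an edge would be a whole core with both ends at one puncture, contrary to (∗).

*Condition 3.* Let $B_i$ be stationary. Then $x_0\ge2$, so no last edge is vertical, and every core has at least two edges. The edges labelled $h_{i-1}$ or $h_i$ come from sides of curves of $S\cap\partial B_i$, or from cores in the neighbouring balls. Since $n\ge3$, no two consecutive edges of a core occur among them.

The sides of closed curves bound 2-cells. A side of an arc has $q_i-1$ edges. It is the clockwise side of a corner at one end and the counterclockwise side at the other. By (∗), a core prolongs it at no more than one end. So an alternating path that does not lie on a 2-cell has at most $q_i<2q_i-1$ edges. ∎

### 4.4. Proof of (C)

Here there are no chords and no 2-cells. Apart from isolated vertices, $\Delta$ consists of the cores, attached at four vertices: $R,L$ at the top punctures and $R',L'$ at the bottom ones. The vertical corners join $R$ to $L$ and $R'$ to $L'$.

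Each of these four vertices meets one core from each ball. A core from $B_i$ runs from top to bottom and has $a_i$ edges. By (∗), we can choose the names so that:

- a positive core from $B_i$ leaves $R$ or $R'$ with label $h_i$, and leaves $L$ or $L'$ with label $h_{i-1}$;
- a negative core does the opposite.

Thus cores of odd length join $R$ to $R'$ and $L$ to $L'$. Cores of even length join $R$ to $L'$ and $R'$ to $L$.

If an initial segment of a core reads the same labels as a path from the same vertex in the rest of the graph, we may delete the segment and reattach the core at the end of that path. This *slide* is a homotopy equivalence that fixes the four vertices and commutes up to homotopy with the map to $\Gamma$. We always make the symmetric slide too, with primed and unprimed vertices exchanged. By Lemma 4, it suffices to reach a graph with no repeated label at any vertex and no edge $RL$ or $R'L'$.

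**(C1).** Here $n=N+1$. The negative cores are the single edges
$$R\overset{h_N}{\text{———}}R',\qquad L\overset{h_0}{\text{———}}L'.$$
The core of $B_N$ at $R$ begins $h_Nh_{N-1}$. Slide it over the negative edge and then over the first edge of the core of $B_{N-1}$ at $R'$. Likewise, the core of $B_1$ at $L$ begins $h_0h_1$. Slide it over the negative edge and the first edge of the core of $B_2$ at $L'$.

A core of even length loses two edges, and one of odd length loses at most four. Since $a_1,a_N\ge4$, none disappears. The moved ends have labels $h_N$ and $h_0$. They lie at interior vertices of cores of $B_{N-1}$ and $B_2$, whose labels are among $h_1,\dots,h_{N-1}$. Moved ends with equal labels lie at different vertices. The graph now has the required form.

**(C2).** Here $n=N$. The negative cores are
$$R\overset{h_0}{\text{———}}P\overset{h_1}{\text{———}}L',\qquad R'\overset{h_0}{\text{———}}P'\overset{h_1}{\text{———}}L.$$
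Slide the ends of the cores of $B_2$ at $L',L$ over one edge, to $P,P'$. They now begin with $h_2$.

If $N\ge4$, also slide the ends of the cores of $B_N$ at $R,R'$ over one edge, to $P,P'$. They now begin with $h_{N-1}$. No core disappears, since $a_2,a_N\ge3$. The labels $h_0,h_1,h_2,h_{N-1}$ are distinct, so we are done.

If $N=3$, we may assume by symmetry that $a_2=3$ and $a_3\ge6$. The slid core of $B_2$ is now an $h_2$-edge $PP'$. Its other core reads $h_2h_1h_2$ from $R$ to $R'$; call its interior vertices $Q,Q'$. The core of $B_3$ at $R$ begins with the same four labels as the path
$$R\overset{h_0}{\text{———}}P\overset{h_2}{\text{———}}P'\overset{h_0}{\text{———}}R'\overset{h_2}{\text{———}}Q'.$$

If $a_3\ne7$, slide it along this path. It retains $a_3-4>0$ edges if $a_3$ is even, and $a_3-8>0$ edges if $a_3$ is odd. The moved ends have label $h_0$, which is new at $Q$ and $Q'$.

If $a_3=7$, slide each end over only three edges, leaving an $h_2$-edge $RR'$. Then slide both ends of the core $RQQ'R'$ over this edge, leaving an $h_1$-edge $RR'$.

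In both cases the graph has the required form. This completes the proof of Proposition 2. ∎
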